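\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Truncations, squared moduli and the Birkhoff polytope]
{Truncations of Haar distributed matrices, squared moduli and the Birkhoff polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Haar unitary matrix $U$ of size $n$. We prove that the $p\times p$ truncation of $(|U_{ij}|^2)$ and that of a uniformly distributed doubly stochastic matrix are close in total variation if and only if $p=o(n)$. We find the exact order of their Hellinger distance, and give an analogous description in the orthogonal case. For the entries $U_{ij}$ themselves, approximation by independent Gaussian variables is known to stop at $p\asymp\sqrt n$.
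\end{abstract}
\maketitle

\section{Introduction}

The Birkhoff polytope is the set of $n\times n$ doubly stochastic matrices. It carries two natural probability measures: the uniform one, and the law of $(|U_{ij}|^2)$ for a Haar unitary matrix $U$. In \cite{CDS}, Chatterjee, Diaconis and Sly record a suggestion of Peres that the two should be closely connected. They show that these measures are different, and they expect them to share many properties.

On the unitary side, Donati-Martin and Rouault \cite{DMR} proved that the centered partial sums $\sum_{i\le ns,\,j\le nt}(|U_{ij}|^2-1/n)$ converge to the bivariate tied-down Brownian bridge. This process is a Brownian sheet conditioned on its margins. It remembers that rows and columns have norm one, but shows no sign of the much more numerous orthogonality relations. In this paper, we prove that these relations are invisible to \emph{every} statistic of the moduli in a truncation, as long as its sides are $o(n)$.

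Let $U$ be Haar distributed on $\mathbb U(n)$ or on $\mathbb O(n)$, with $\beta=2$ and $\beta=1$ respectively. We write
\[
\rho_{p,q}=\text{law of }\big(n|U_{ij}|^2\big)_{i\le p,\,j\le q}\,,
\]
and we denote by $\lambda_{p,q}$ the law of the $p\times q$ upper-left block of $n$ times a uniform point of the Birkhoff polytope. The Hellinger distance is defined by $H^2(\mu,\mu')=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. It satisfies $\frac12H^2\le d_{\rm TV}\le H$.

\begin{thm}\label{main}
There are absolute constants $\epsilon,c,C>0$ and $n_0$ such that, in the unitary case, for $n\ge n_0$ and $2\le p,q\le\epsilon n$,
\[
c\,\frac{\sqrt{pq}}n\ \le\ H(\rho_{p,q},\lambda_{p,q})\ \le\ C\,\frac{\sqrt{pq}}n\,.
\]
In particular, for any sequence $p=p_n\le n$, $d_{\rm TV}(\rho_{p,p},\lambda_{p,p})\to0$ if and only if $p=o(n)$.
\end{thm}

The proof goes through an explicit law, which serves for both groups. For $B\in(0,\infty)^{p\times q}$, let $r_i$ and $c_j$ be its row and column sums. Let $\mathcal M_{p,q}$ be the set of probability measures whose density is $\prod B_{ij}^{\beta/2-1}$ times a function of these sums. Let $\nu_{p,q}\in\mathcal M_{p,q}$ have density proportional to $e^{-V}\prod B_{ij}^{\beta/2-1}$, where
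\begin{equation}\label{defV}
V=\frac\beta2\Big(\sum_{i,j}B_{ij}+\sum_i\frac{(r_i-q)^2}{2(n-q)}+\sum_j\frac{(c_j-p)^2}{2(n-p)}\Big).
\end{equation}

\begin{thm}\label{margins}
For both groups, for $n\ge n_0$ and $2\le p,q\le\epsilon n$,
\[
c\,\frac{\sqrt{pq}}n\le\inf_{\mu\in\mathcal M_{p,q}}H(\rho_{p,q},\mu)\le H(\rho_{p,q},\nu_{p,q})\le C\,\frac{\sqrt{pq}}n\,.
\]
\end{thm}

We also determine when the margins can be ignored. Let $g_\theta$ be the Gamma density proportional to $y^{\beta/2-1}e^{-\beta\theta y/2}$, and let $g=g_1$. Thus $g$ is the exponential density if $\beta=2$, and the $\chi^2_1$ density if $\beta=1$.

\begin{thm}\label{iid}
For both groups, for $n\ge n_0$ and all $1\le p,q\le n$,
\[
c\min\Big(1,\frac{\sqrt{pq(p+q)}}n\Big)\le H(\rho_{p,q},g^{\otimes pq})\le C\min\Big(1,\frac{\sqrt{pq(p+q)}}n\Big).
\]
\end{thm}

A square truncation therefore has three critical sizes. Its entries are independent Gaussian variables up to $n^{1/2}$. Their moduli stay independent up to $n^{2/3}$. Up to size $n$, the moduli interact only through their row and column sums.

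The first of these facts has a long history. Borel's theorem on one coordinate of the sphere was extended to $o(n)$ coordinates by Diaconis and Freedman \cite{DF}, and to square blocks of side $o(n^{1/3})$ by Diaconis, Eaton and Lauritzen \cite{DEL}. Answering a question of Diaconis, Jiang \cite{Jiang,Jiang2} found the threshold $\sqrt n$. For rectangular blocks of orthogonal matrices, the condition $pq=o(n)$ is due to Jiang and Ma \cite{JM} and to Stewart \cite{Stewart}. For the Birkhoff polytope, \cite{CDS} shows that blocks of side $O(\sqrt n/\log n)$ are close to independent exponential variables. Together, these results give $d_{\rm TV}(\rho_{p,p},\lambda_{p,p})\to0$ for $p=O(\sqrt n/\log n)$, which is the largest range we have found in the literature. An argument that first approximates the entries by Gaussian variables cannot pass $\sqrt n$.

For larger blocks, earlier work deals with particular statistics. Besides \cite{DMR}, let us mention Chapuy's theorem on permutation matrices \cite{Chapuy} and the extension of \cite{DMR} to eigenvectors of Wigner matrices \cite{BG}. The ensemble $(|U_{ij}|^2)$ is studied in \cite{ZKSS}, and random matrices with given margins in \cite{Nguyen,LM}.

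The paper proceeds as follows. Section 2 reduces the upper bounds to an estimate of order $n^{-2}$ on the conditional law of a single entry. Section 3 proves this estimate for the two groups. There we reveal the whole truncation, except for that entry and the phases in its row and its column. Averaging over each of the two families of phases gains a factor $1/n$. The main tool is Proposition \ref{sdpi}, a contraction inequality for the moduli of a vector in a random basis. Revealing hidden variables in order to bound a distance is a known device, see for instance \cite{BBN}. Proposition \ref{sdpi} is related to the impossibility results for phase retrieval in \cite{MM,DMM}, which concern leading order quantities. Section 4 proves the one-entry estimate for the Birkhoff polytope, by a continuous version of the classical switching of $2\times2$ subtables. Section 5 contains further remarks, and states what our method leaves open.

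\section{Preliminaries}

We set $\F=\mathbb C$ or $\mathbb R$ according to the group. The letter $K$ denotes absolute constants. The constants $C,c$ may also depend on $\epsilon$, which is fixed in Section \ref{cross}, and on the order of a moment. Throughout, $n$ is large. We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, and $\|\cdot\|_k$ for $L^k$ norms.

\subsection{Truncations}
For $p+q\le n$, the $p\times q$ upper-left block $X$ of $U$ has density proportional to
\begin{equation}\label{dens}
\det(I-X^*X)^{\alpha}\,\mathbf 1_{\|X\|<1}\,,\qquad\alpha=\tfrac\beta2(n-p-q+1)-1
\end{equation}
(see \cite{DEL,Collins}). All terms of $-\log\det(I-X^*X)=|X|^2+\sum_{k\ge2}\frac1k\Tr(X^*X)^k$ are convex. So for $p+q\le n/2$ the Brascamp--Lieb inequality \cite{BL} gives
\begin{equation}\label{BL}
\Var\phi(X)\le\frac Kn\,\E|\nabla\phi(X)|^2,
\end{equation}
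and the same holds conditionally on any set of entries. When $p=q$, the subgaussian tail of $x^*Ux'$ and a union bound over a net give
\begin{equation}\label{norm}
\mathbb P\big(\|X\|>K\sqrt{p/n}\,\big)\le e^{-p}.
\end{equation}
Finally, $\sum_{j\le q}|U_{1j}|^2$ has the beta law with parameters $(\beta q/2,\beta(n-q)/2)$, so that
\begin{equation}\label{beta}
\Big\|\sum_{j\le q}(n|U_{1j}|^2-1)\Big\|_k\le C\sqrt q\,.
\end{equation}

\subsection{Curvature}
Let $e^{-W}d{\rm vol}$ be a probability measure on a compact connected Riemannian manifold, with ${\rm Ric}+\nabla^2W\ge\kappa>0$. We use three consequences of the Bakry--\'Emery criterion \cite{BGL}.
\begin{itemize}
\item[(P)] $\Var\phi\le\kappa^{-1}\E|\nabla\phi|^2$.
\item[(G)] If $\phi$ is $1$-Lipschitz, then $\E e^{t(\phi-\E\phi)}\le e^{t^2/2\kappa}$ for all real $t$.
\item[(H)] An eigenfunction of the generator with eigenvalue $-L$ satisfies $\|\phi\|_4\le3^{L/2\kappa}\|\phi\|_2$.
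\end{itemize}
The Ricci curvature of the unit sphere of $\mathbb R^N$ is $N-2$. For the Hilbert--Schmidt metric, that of $\mathbb{SO}(d)$ and $\mathbb{SU}(d)$ is at least $(d-2)/4$, see \cite[Appendix F]{AGZ}.

\subsection{Densities on the half-line}
We need a version of the Hellinger distance that is linearized in $\theta$. Let $\psi(t)=t^2$ for $|t|\le1$ and $\psi(t)=2|t|-1$ otherwise. For a function $\phi$ on $(0,\infty)$, set $\Psi(\phi)=\int\psi(\phi/g)\,g\,dy$. The functional $\Psi$ is convex, and
\begin{equation}\label{Psi}
\Psi(\phi+\phi')\le2\Psi(\phi)+2\Psi(\phi'),\qquad\Psi(\phi)\le\min\Big(2\int|\phi|\,,\ \int\frac{\phi^2}g\Big).
\end{equation}
Let $\ell(y)=\frac\beta2(1-y)$, the derivative of $\log g_\theta$ at $\theta=1$. For a probability density $\pi$ and a real number $\Delta$, define
\[
\D(\pi,\Delta)=\Psi\big(\pi-(1+\Delta\ell)g\big).
\]
This is jointly convex in $(\pi,\Delta)$, and $\D(\pi,\Delta)\le K(1+|\Delta|)$.

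\begin{lem}\label{oned}
Let $\pi,\pi'$ be probability densities on $(0,\infty)$.

{\rm(a)} $H^2(\pi,\pi')\le K\big(\D(\pi,\Delta)+\D(\pi',\Delta)+\Delta^4\big)$.

{\rm(b)} Let $0\le\tilde\pi\le\pi$, with $\tilde\pi$ locally absolutely continuous. Set
\[
\delta=1-\int\tilde\pi\,,\qquad\mathcal I=\int y\Big(\big(\log\frac{\tilde\pi}g\big)'+\frac\beta2\Delta\Big)^2\tilde\pi\,dy\,.
\]
Then $\D(\pi,\Delta)\le K(\delta+\mathcal I+\Delta^4)$.
\end{lem}

\noindent{\bf Proof:} (a) For $a\ge0$ and real $b$, we have $(\sqrt a-\sqrt{b_+})^2\le2\psi(a-b)+16(b-1)^4$, as one sees by separating $b\ge1/2$ from $b<1/2$. Apply this with $b=1+\Delta\ell$, and with $a=\pi/g$ and then $a=\pi'/g$.

(b) We may assume $|\Delta|\le1/8$. Let $\theta=1+\Delta$ and $f=\sqrt{\tilde\pi/g_\theta}$. The Gaussian Poincar\'e inequality for radial functions on $\F$ gives
\[
\Var_{g_\theta}f\le K\int yf'^2g_\theta\le K\mathcal I.
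\]
Since $0\le\int fg_\theta\le1$, we get $\int(f-1)^2g_\theta\le2(\delta+\Var_{g_\theta}f)$. Hence $H^2(\pi,g_\theta)\le K(\delta+\mathcal I)$. For $a,b\ge0$, separating $b\le2$ from $b>2$ gives
\[
\psi(a-b)\le K(\sqrt a-\sqrt b)^2+K(b-1)^4.
\]
Take $a=\pi/g$ and $b=g_\theta/g$. By Taylor's formula in $\theta$, both $\int(b-1)^4g$ and $\int(b-1-\Delta\ell)^2g$ are at most $K\Delta^4$. We conclude with \eqref{Psi}. \hfill$\Box$

\subsection{From one entry to the whole truncation}
The next lemma is an approximate tensorization of the variance. Such inequalities for log-concave measures are proved in \cite{ALZ} under a bound on the Hessian. Our potential is quartic, so we give a direct proof by the $L^2$ method, in the spirit of \cite{BC}.

\begin{lem}\label{tens}
Let $p,q\le n/5$. Let $\Var_{ij}$ be the conditional variance under $\nu_{p,q}$ given all entries but $B_{ij}$. For $f\in L^2(\nu_{p,q})$,
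\[
\Var f\le3\sum_{i,j}\E\Var_{ij}f\,.
\]
\end{lem}

\noindent{\bf Proof:} Write $B_{ij}=|Z_{ij}|^2$, where $Z\in\F^{p\times q}$ has density proportional to $e^{-V}$. It suffices to prove the inequality for functions of $Z$. Set
\[
\theta_{ij}=1+\frac{r_i-q}{n-q}+\frac{c_j-p}{n-p}\ \ge\ \frac12+\frac{r_i}{n-q}+\frac{c_j}{n-p}\,.
\]
The Hessian of $V$ in a direction $Y$ equals
\[
\beta\sum_{i,j}\theta_{ij}|Y_{ij}|^2+\frac{2\beta}{n-q}\sum_i\Big(\sum_j\Re\,\bar Z_{ij}Y_{ij}\Big)^2+\frac{2\beta}{n-p}\sum_j\Big(\sum_i\Re\,\bar Z_{ij}Y_{ij}\Big)^2.
\]
Since $B_{ij}\le\min(r_i,c_j)$, its diagonal block $\nabla^2_{ij}V$ is at most $3\beta\theta_{ij}$. So the block diagonal part of $\nabla^2V$ is at most $3\nabla^2V$.

Let $L=\sum L_{ij}$ be the generator of the Langevin diffusion, where $L_{ij}$ acts on $Z_{ij}$. For smooth compactly supported $\phi$, Bochner's formula for each $L_{ij}$ and for $L$ gives
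\[
\sum_{i,j}\E(L_{ij}\phi)^2=\sum_{i,j}\E\big[|\nabla_{ij}^2\phi|^2+\nabla^2_{ij}V(\nabla_{ij}\phi,\nabla_{ij}\phi)\big]\le3\,\E(L\phi)^2.
\]
Each $L_{ij}\phi$ is centered given the other entries. By the Cauchy--Schwarz inequality,
\[
(\E fL\phi)^2\le3\,\E(L\phi)^2\sum_{i,j}\E\Var_{ij}f\,.
\]
The functions $L\phi$ are dense among centered $L^2$ functions \cite[Lemma 3]{CFM}, which ends the proof. \hfill$\Box$

\medskip
Now let $B$ be a random nonnegative $n\times n$ matrix whose row and column sums all equal $n$. Assume that its law is invariant under permutations of the rows and of the columns. Let $P\le n/5$, and assume that the $P\times P$ truncation has a density. For $p,q\le P$, let $\mathcal F_{p,q}$ be generated by the entries of the $p\times q$ truncation other than $B_{11}$. Let $\pi_{p,q}$ be the conditional density of $B_{11}$ given $\mathcal F_{p,q}$, and set
\[
\Delta_{p,q}=\frac1{n-q}\sum_{j=2}^q(B_{1j}-1)+\frac1{n-p}\sum_{i=2}^p(B_{i1}-1).
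\]

\begin{prop}\label{global}
Assume that $\E B_{11}^2\le C$, that $\E\Delta_{p,q}^4\le Cn^{-2}$ for all $p,q\le P$, and that
\begin{equation}\label{local}
\E\,\D(\pi_{P,P},\Delta_{P,P})\le Cn^{-2}.
\end{equation}
Then, for $p,q\le P$, the law $\mu$ of the $p\times q$ truncation of $B$ satisfies
\[
H^2(\mu,\nu_{p,q})\le C'\frac{pq}{n^2}\,,\qquad H^2(\mu,g^{\otimes pq})\le C'pq\big(n^{-2}+\E\Delta_{p,q}^2\big),
\]
where $C'$ depends only on $C$.
\end{prop}

\noindent{\bf Proof:} Write $\pi=\pi_{p,q}$, $\Delta=\Delta_{p,q}$ and $\Delta'=\E(\Delta_{P,P}|\mathcal F_{p,q})$. By convexity, $\E\D(\pi,\Delta')\le Cn^{-2}$. We have
\[
\frac1{n-q}\sum_{j=2}^q(B_{1j}-1)=-\frac{B_{11}-1}{n-q}-\frac1{n-q}\sum_{j>q}(B_{1j}-1),
\]
and the same identity holds with $P$ in place of $q$. The $B_{1j}$ with $j>q$ are exchangeable given $\mathcal F_{p,q}$. So the last terms of the two identities have the same conditional mean. The same applies to the first column, and hence $\E(\Delta-\Delta')^2\le C'n^{-2}$. By \eqref{Psi},
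\begin{equation}\label{local2}
\E\,\D(\pi,\Delta)\le C'n^{-2}.
\end{equation}

Let $\pi^\nu$ be the conditional density of the first entry under $\nu_{p,q}$, given the same values of the other entries. From \eqref{defV},
\[
\big(\log\frac{\pi^\nu}g\big)'+\frac\beta2\Delta=-\frac\beta2\Big(\frac1{n-p}+\frac1{n-q}\Big)(y-1).
\]
If $|\Delta|\le1/8$, then $\pi^\nu/g_{1/2}$ is decreasing, so $\pi^\nu$ has bounded moments. Lemma \ref{oned}(b) then gives $\D(\pi^\nu,\Delta)\le K(n^{-2}+\Delta^4)$. This bound is trivial for $|\Delta|>1/8$. By Lemma \ref{oned}(a) and \eqref{local2}, $\E H^2(\pi,\pi^\nu)\le C'n^{-2}$.

Let $f=\sqrt{d\mu/d\nu_{p,q}}$. With variances and means taken under $\nu_{p,q}$,
\[
H^2(\mu,\nu_{p,q})\le2\Var f\,,\qquad\int\Var_{11}f\,d\nu_{p,q}=\int\Big(1-\big(\textstyle\int\sqrt{\pi\pi^\nu}\big)^2\Big)d\mu\le\E H^2(\pi,\pi^\nu).
\]
Lemma \ref{tens} and symmetry give the first bound. For the second, use the Efron--Stein inequality in place of Lemma \ref{tens}, and note that $\D(g,\Delta)\le K\Delta^2$. \hfill$\Box$

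\section{The unitary and orthogonal groups}

\subsection{The moduli of a vector in a random basis}
Let $S$ be the unit sphere of $\F^d\cong\mathbb R^N$, where $N=\beta d$, and let $\sigma$ be its uniform measure. Let $\mathbb G$ be $\mathbb{SU}(d)$ or $\mathbb{SO}(d)$. We call a function on $S$ \emph{projective} if it is invariant under multiplication by scalars of modulus one.

\begin{prop}\label{sdpi}
There are absolute constants $\eta>0$ and $d_0$ with the following property. Let $d\ge d_0$. Let $\mu=e^{-W}\sigma$ be a probability measure, where $W$ is smooth and projective and
\[
|W|,\ |\nabla W|,\ \|\nabla^2W\|\le\eta d\,.
\]
Let $w$ have law $\mu$, and let $O$ be an independent Haar element of $\mathbb G$. Let $\mathcal G$ be generated by $O$ and the moduli of the coordinates of $Ow$. Then for every projective $F\in L^2(\mu)$,
\[
\Var\E\big(F(w)\,|\,\mathcal G\big)\le\frac Kd\Var F(w).
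\]
\end{prop}

We will take $\eta\le1/400$. Then $\mu$ satisfies (P) and (G) with $\kappa=N-2-\eta d\ge d/2$. Since $\mu$ is even, linear forms are centered, and
\begin{equation}\label{iso}
\E\langle w,x\rangle^2\le\frac2d|x|^2\qquad(x\in\mathbb R^N).
\end{equation}

\noindent{\bf Proof:} Set $f=e^{-W}$. Assume that $F$ is centered with variance one, and let $\phi=Ff$. For a function $\chi$ on $S$, define
\[
A\chi(O,\xi)=\int\chi(O^*\Theta\xi)\,d\Theta\,,\qquad(O,\xi)\in\mathbb G\times S,
\]
where $\Theta$ is uniform on the diagonal matrices with entries of modulus one. Let $Z=Af$. Integrals and norms on $S$ and on $\mathbb G\times S$ refer to the uniform probability measures, unless $\mu$ is indicated. The pair $(O,Ow)$ has density $f(O^*\xi)$. Hence $\E(F|\mathcal G)=A\phi/Z$, and we must prove that
\begin{equation}\label{goal}
\int(A\phi)^2/Z\le K/d\,.
\end{equation}
A small absolute constant $\delta\le6^{-4}$ is chosen below, and we require $\eta\le\delta/4$.

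\smallskip
\emph{Step 1: the action of $A$ on harmonics.} Let $\mathscr H_m$ be the space of projective spherical harmonics of degree $2m$. Write $f=1+\sum_{m\ge1}f_m$ and $\phi=\sum_{m\ge1}\phi_m$ with $f_m,\phi_m\in\mathscr H_m$. The space $\mathscr H_m$ is irreducible under $\mathbb G$ (see \cite[Chapter 12]{Rudin} for the complex case). Its $\Theta$-invariant elements are the harmonic polynomials of degree $m$ in the variables $|\xi_k|^2$. They form a space of dimension $\binom{d+m-2}m$. By Schur's lemma,
\[
\|A\chi\|_2^2=\gamma_m\|\chi\|_2^2\quad(\chi\in\mathscr H_m),\qquad\gamma_m=\binom{d+m-2}m\Big/\dim\mathscr H_m\,.
\]
We have $\dim\mathscr H_m\ge\binom{d+2m-2}{2m}$ in the real case and $\dim\mathscr H_m\ge\binom{d+m-2}m^2$ in the complex case. In both cases $\gamma_m$ is at most a product of $m$ factors $i/(d-2+i)$ with $i\le2m$. So $\gamma_m\le(1+d/3m)^{-m}$, and this bound decreases with $m$. Therefore
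\begin{equation}\label{gamma}
\gamma_m\le(3m/d)^m\quad\text{for all }m,\qquad\gamma_m\le e^{-\delta d}\quad\text{for }m>\delta d\,.
\end{equation}

For $\chi\in\mathscr H_m$, the function $A\chi$ is an eigenfunction of the Laplacian in $\xi$, with eigenvalue $-2m(2m+N-2)$. By irreducibility it is also an eigenfunction of the Laplacian in $O$. This second eigenvalue is no larger in absolute value than the first. Indeed, $\sum_Y\langle\nabla\chi(\xi),Y\xi\rangle^2\le|\nabla\chi(\xi)|^2$ when $Y$ runs over an orthonormal basis of the Lie algebra. The curvature of $\mathbb G\times S$ is at least $d/5$, so (H) gives
\begin{equation}\label{hyper}
\|A\chi\|_4\le K^m\|A\chi\|_2\qquad(\chi\in\mathscr H_m,\ m\le d).
\end{equation}

\smallskip
\emph{Step 2: the size of the components.} Let $\Pi_j$ be the projection on all spherical harmonics of degree $j$. The Poisson kernel $\mathcal P_t(w,w')=(1-t^2)|w-tw'|^{-N}$ acts on them as multiplication by $t^j$. By Schur's test, every $G\in L^2(\mu)$ satisfies
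\begin{equation}\label{schur}
\sum_jt^j\|\Pi_j(Gf)\|_2^2\le\mathcal S(t)\int G^2d\mu\,,\qquad\mathcal S(t)=\sup_w\int\mathcal P_t(w,w')\,\mu(dw').
\end{equation}
Let $t\le1/6$ and $s=\langle w,w'\rangle$. From $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$, we get
\[
\log\mathcal P_t\le N\big(ts-t^2/2+t^4+4t^2s^2\big).
\]
Writing $e^{bs^2}$ as a Gaussian average of exponentials and using (G), we also get
\[
\int e^{as+bs^2}\mu(dw')\le(1-2b/\kappa)^{-1/2}\exp\frac{a^2}{2(\kappa-2b)}\qquad(0\le2b<\kappa).
\]
With $a=Nt$ and $b=4Nt^2$ the leading terms cancel, and $\mathcal S(t)\le K\exp(Kd(\eta t^2+t^4))$. For $1\le m\le\delta d$, choose
\[
t_m^2=\frac m{\sqrt\delta\,d}\le\sqrt\delta\,,\qquad\text{so that}\qquad\mathcal S(t_m)\le K^m.
\]
Taking $G=1$ in \eqref{schur} gives $\|f_m\|_2^2\le K^mt_m^{-2m}$.

Next take $G=Q$, a spherical harmonic of degree $j$. Since $\int Q^2d\mu\le\|\Pi_j(Qf)\|_2\|Q\|_2$, we obtain
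\begin{equation}\label{harm}
\int Q^2d\mu\le K^mt_m^{-j}\|Q\|_2^2\,.
\end{equation}
Now let $Q\in\mathscr H_m$, extended as a homogeneous harmonic polynomial on $\mathbb R^N$. Its first derivatives are odd, so they are centered under $\mu$. Its second derivatives are harmonic of degree $2m-2$. For a homogeneous harmonic polynomial $Q'$ of degree $j$, we have $\sum_a\|\partial_aQ'\|_2^2=j(2j+N-2)\|Q'\|_2^2$. Applying (P) twice and then \eqref{harm}, we find
\[
\Var_\mu Q\le\frac4{d^2}\sum_{a,b}\int(\partial_a\partial_bQ)^2d\mu\le K^mt_m^{2-2m}\|Q\|_2^2\,.
\]
As $\int\phi Q\,d\sigma=\cov_\mu(F,Q)$, this shows that $\|\phi_m\|_2^2\le K^mt_m^{2-2m}$. Together with \eqref{gamma}, we have proved that
\begin{equation}\label{comp}
\|Af_m\|_2^2\le K^m\delta^{m/2},\qquad\|A\phi_m\|_2^2\le\frac1d\,K^m\delta^{(m-1)/2}\qquad(1\le m\le\delta d).
\end{equation}
We fix $\delta$ so small that \eqref{hyper} and \eqref{comp} give
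\begin{equation}\label{sums}
\sum_{m\le\delta d}m^2\|Af_m\|_2^2\le1\,,\qquad\sum_{m\le\delta d}\|A\phi_m\|_4\le\frac K{\sqrt d}\,.
\end{equation}

\smallskip
\emph{Step 3: the denominator.} We show that $\int Z^{-2}\le K$. The argument adapts the one used by Talagrand for the lower tail of a partition function \cite[Section 2.2]{Tal}.

The functions $Af_m$ are orthogonal eigenfunctions, with eigenvalues of size at most $Km(m+d)$. By \eqref{gamma}, the degrees $m>\delta d$ contribute at most
\[
2e^{-\delta d}\big(\|f\|_2^2+\|\nabla f\|_2^2\big)\le4d^2e^{-\delta d/2}
\]
to $\int(Z^2+|\nabla Z|^2)$. With \eqref{sums}, this gives $\int Z^2\le K$ and $\int|\nabla Z|^2\le Kd$ for $d\ge d_0$. Also $\int Z=1$. By the Paley--Zygmund and Markov inequalities, the set
\[
\mathcal A=\{Z\ge1/2,\ |\nabla Z|\le K\sqrt d\}
\]
has measure at least $1/K$ for a suitable $K$.

Along a unit speed geodesic of $\mathbb G\times S$, the point $O^*\Theta\xi$ has speed at most $2$ and acceleration at most $4$. So the second derivative of $-W(O^*\Theta\xi)$ is at least $-8\eta d$. By H\"older's inequality, the same is true of $\log Z$. If $r$ is the distance to $\mathcal A$, it follows that
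\[
\log Z\ge-\log2-K\sqrt d\,r-4\eta d\,r^2.
\]
By (P), the mean of $r$ is at most $K/\sqrt d$. By (G), $r$ exceeds its mean by $t$ with probability at most $e^{-dt^2/10}$. Since $\eta\le1/400$, we conclude that $\int Z^{-2}\le K$.

\smallskip
\emph{Step 4: conclusion.} Split $\phi=\phi'+\phi''$, where $\phi'$ contains the degrees $m\le\delta d$. By \eqref{sums} and Step 3,
\[
\int(A\phi')^2/Z\le\|A\phi'\|_4^2\,\|Z^{-1}\|_2\le K/d\,.
\]
On the other hand, $Z\ge e^{-\eta d}$ and $\|\phi\|_2^2\le e^{\eta d}$. So \eqref{gamma} gives $\int(A\phi'')^2/Z\le e^{(2\eta-\delta)d}\le e^{-\delta d/2}$. This proves \eqref{goal}. \hfill$\Box$

\subsection{The conditional law of one entry}\label{cross}
From now on $d=\lfloor\epsilon n\rfloor$, $P=d+1$ and $n'=n-P$. The absolute constant $\epsilon\le1/20$ is chosen during the next proof.

\begin{prop}\label{haar}
The matrix $B=(n|U_{ij}|^2)$ satisfies \eqref{local}.
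\end{prop}

\noindent{\bf Proof:} Write $\Delta=\Delta_{P,P}$, and decompose the $P\times P$ truncation of $U$ as
\[
X=\begin{pmatrix}z&v^*\\u&M\end{pmatrix},\qquad u,v\in\F^d.
\]
Note that $\Delta$ is a bounded function of $|u|$ and $|v|$. By \eqref{norm}, for $\varrho=K\sqrt\epsilon$ with a suitable $K$, the event
\[
\mathcal E=\{\|M\|,\,|u|,\,|v|\le\varrho\}
\]
has probability at least $1-e^{-d}$.

Let $O,O'$ be Haar elements of $\mathbb G$, independent of each other and of $X$. The matrix with blocks $z$, $(O'v)^*$, $Ou$, $OMO'^*$ has the same law as $X$. Let $\mathcal G$ be generated by $M$, $O$, $O'$ and the moduli of the coordinates of $Ou$ and $O'v$. It determines the moduli of all entries of this new matrix except $z$. Let $\pi$ be the conditional density of $n|z|^2$ given $\mathcal G$. By convexity, it is enough to show that
\begin{equation}\label{aim}
\E\,\D(\pi,\Delta)\le Cn^{-2}.
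\end{equation}

\smallskip
\emph{Step 1: the first row and column given $M$.} Set $\Lambda=(I-MM^*)^{-1}$, $\Lambda'=(I-M^*M)^{-1}$, $R=M^*\Lambda$, and
\[
a=u^*\Lambda u\,,\qquad b=v^*\Lambda'v\,,\qquad\tau=(1-a)(1-b)\,,\qquad h=-\sqrt n\,v^*Ru\,.
\]
A Schur complement in $\left(\begin{smallmatrix}I&X\\X^*&I\end{smallmatrix}\right)$ gives
\[
\det(I-X^*X)=\det(I-M^*M)\,\big(\tau-|z-h/\sqrt n|^2\big).
\]
It also shows that $\|X\|<1$ if and only if $\|M\|<1$, $a<1$, $b<1$ and the last factor is positive. We now apply \eqref{dens}, with $\alpha=\frac\beta2(n-2d-1)-1$. Given $M$, the vectors $u$ and $v$ are independent, with densities proportional to $(1-a)_+^{\alpha+\beta/2}$ and $(1-b)_+^{\alpha+\beta/2}$. Given $(M,u,v)$, the variable $\sqrt n\,z$ has density
\[
\varphi_{h,\tau}(x)=c_n\tau^{-\beta/2}\Big(1-\frac{|x-h|^2}{n\tau}\Big)_+^\alpha,\qquad c_n\le K.
\]
Let $F_y(h,\tau)$ be the corresponding density of $n|z|^2$ at $y$. It depends on $h$ only through $|h|$. The ratio $F_y/g(y)$ is the average of $\varphi_{h,\tau}/\varphi$ over $|x|^2=y$, where $\varphi$ is the Gaussian density proportional to $e^{-\beta|x|^2/2}$.

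For $1/2\le\tau\le1$, the function $\varphi_{h,\tau}$ and its first derivatives in $(h,\tau)$ are bounded by $K(1+|x-h|^2)e^{-0.4\beta|x-h|^2}$. By Jensen's inequality,
\begin{equation}\label{Fbound}
\int\big(F_y^2+|\partial_hF_y|^2+|\partial_\tau F_y|^2\big)\frac{dy}{g(y)}\le Ke^{K|h|^2}.
\end{equation}

\smallskip
\emph{Step 2: averaging over the phases.} Condition on values of $(M,|u|,|v|)$ in $\mathcal E$, and denote the conditional expectation by $\E_\circ$. The directions $w=u/|u|$ and $w'=v/|v|$ are independent. Their laws are $e^{-W}\sigma$ and $e^{-W'}\sigma$, where
\[
W(w)=-(\alpha+\beta/2)\log\big(1-|u|^2-|u|^2w^*(\Lambda-I)w\big)+{\rm const},
\]
and $W'$ is similar. For small $\epsilon$ we have $\tau\ge1/2$ and $\|\Lambda-I\|\le2\varrho^2$. So the oscillation, gradient and Hessian of $W$ are at most $Kn\varrho^4\le K\epsilon d$. Given $w'$, the variable $h$ is a linear function of $w$ with norm at most $2\sqrt n\varrho^3$. By (G), it is subgaussian with variance parameter at most $K\epsilon^2$.

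We fix $\epsilon$ so small that Proposition \ref{sdpi} applies to both directions, and that the right side of \eqref{Fbound} has bounded expectation. Then
\begin{equation}\label{Ny}
\int N_y^2\,\frac{dy}{g(y)}\le K,\qquad\text{where}\quad N_y^2=\E_\circ\big(F_y^2+|\partial_hF_y|^2+|\partial_\tau F_y|^2\big).
\end{equation}

Fix $y$. The function $F_y$ is projective in each of $w$ and $w'$. Consider its Hoeffding decomposition
\[
F_y=G_y+F^{(1)}(w)+F^{(2)}(w')+F^{(12)}(w,w'),\qquad G_y=\E_\circ F_y\,.
\]
Let $\E'$ denote integration in $w'$. Then
\[
\nabla F^{(1)}=\E'(\partial_hF_y\cdot\nabla_wh)+\E'(\partial_\tau F_y\,\nabla_w\tau).
\]
Here $|\nabla_w\tau|\le K$, and $\nabla_wh$ is a linear function of $w'$ with norm at most $K\sqrt n$. By \eqref{iso} and duality, $|\E'(\Phi w')|^2\le\frac2d\E'\Phi^2$ for every real function $\Phi$. Therefore $\E_\circ|\nabla F^{(1)}|^2\le CN_y^2$. By (P) and symmetry,
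\begin{equation}\label{hoef}
\E_\circ(F^{(1)})^2+\E_\circ(F^{(2)})^2\le\frac CnN_y^2\,,\qquad\E_\circ(F^{(12)})^2\le N_y^2\,.
\end{equation}

The pairs $(w,O)$ and $(w',O')$ are independent. So conditional expectation given $\mathcal G$ is the tensor product of two operators as in Proposition \ref{sdpi}. It multiplies the squared norms of $F^{(1)}$ and $F^{(2)}$ by at most $K/d$, and that of $F^{(12)}$ by at most $(K/d)^2$. Since $\pi(y)=\E(F_y|\mathcal G)$, we obtain $\E_\circ(\pi(y)-G_y)^2\le CN_y^2/n^2$. By \eqref{Psi} and \eqref{Ny},
\begin{equation}\label{e1}
\E\big[\mathbf 1_{\mathcal E}\,\Psi(\pi-G)\big]\le Cn^{-2}.
\end{equation}

\smallskip
\emph{Step 3: averaging over $M$.} Fix $|u|,|v|\le\varrho$, and regard $G_y$ as a function of $M$ on the convex set $\{\|M\|\le\varrho\}$. A dot denotes the derivative in a direction $\dot M$ with $|\dot M|=1$. Then
\[
\dot G_y=\E_\circ(\partial_hF_y\cdot\dot h)+\E_\circ(\partial_\tau F_y\,\dot\tau)-\cov_\circ(F^{(1)},\dot W)-\cov_\circ(F^{(2)},\dot W').
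\]
The matrices $\dot\Lambda,\dot\Lambda',\dot R$ have Hilbert--Schmidt norm at most $K$. By \eqref{iso} and independence,
\[
\E_\circ|\dot h|^2\le n\,\E_\circ|w'^*\dot Rw|^2\le\frac Cn\,,\qquad\E_\circ\dot\tau^2\le K\,\E_\circ\big(|\dot\Lambda w|^2+|\dot\Lambda'w'|^2\big)\le\frac Cn\,.
\]
Moreover $|\nabla_w\dot W|\le Kn|\dot\Lambda w|$. So (P) and \eqref{iso} give $\Var_\circ\dot W\le C$, and likewise for $\dot W'$. With \eqref{hoef}, we get
\[
|\nabla_MG_y|^2\le CN_y^2/n\,.
\]

Let $\hat M$ be the nearest point to $M$ in $\{\|M\|\le\varrho\}$. The map $M\mapsto\hat M$ is $1$-Lipschitz. Let $\hat G$ be the density $G$ evaluated at $\hat M$, so that $\hat G=G$ on $\mathcal E$. Apply \eqref{BL} to $\hat G_y$, conditionally on $(u,v)$, and integrate in $y$ using \eqref{Ny}. This gives
\begin{equation}\label{e2}
\E\big[\mathbf 1_{\mathcal E}\,\Psi\big(\hat G-\E(\hat G|u,v)\big)\big]\le Cn^{-2}.
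\end{equation}

Let $\bar\pi$ be the conditional density of $n|z|^2$ given $(|u|,|v|)$. For every value of $M$, $G$ is the conditional density given $(M,|u|,|v|)$. It is unchanged under $M\mapsto OMO'^*$. Hence $\E(G|u,v)$ depends only on $(|u|,|v|)$, and it equals $\bar\pi$. The $L^1$ bound in \eqref{Psi} yields
\begin{equation}\label{e3}
\E\big[\mathbf 1_{\mathcal E}\,\Psi\big(\E(\hat G|u,v)-\bar\pi\big)\big]\le4\,\mathbb P(\|M\|>\varrho)\le4e^{-d}.
\end{equation}

\smallskip
\emph{Step 4: the density $\bar\pi$.} Given $z$, the rest of the first row and the rest of the first column of $U$ are independent and uniform on spheres of radius $\sqrt{1-|z|^2}$. So $\bar\pi(y)$ is proportional to
\[
y^{\beta/2-1}(n-y)^{1-\beta(n-1)/2}\big[(n-y-n|u|^2)_+(n-y-n|v|^2)_+\big]^{\beta n'/2-1}.
\]
At $y=B_{11}$, the two factors in the bracket equal $n'(1-x)$ and $n'(1-x')$, where
\begin{equation}\label{xx}
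x=\frac1{n'}\sum_{i\le P}(B_{i1}-1),\quad x'=\frac1{n'}\sum_{j\le P}(B_{1j}-1),\quad\Delta=x+x'-\frac{2(B_{11}-1)}{n'}\,.
\end{equation}
Taking the logarithmic derivative at this point, we find
\[
\Big|\big(\log\frac{\bar\pi}g\big)'+\frac\beta2\Delta\Big|\le K\Big(x^2+x'^2+\frac{1+B_{11}}n\Big)\Big(1+\frac1{1-x}+\frac1{1-x'}\Big).
\]
The variable $n'(1-x)/n$ has the beta law with parameters $(\beta n'/2,\beta P/2)$, so its negative moments of fixed order are bounded. By \eqref{beta}, the right side has $L^4$ norm at most $C/n$, and $\E\Delta^4\le Cn^{-2}$. Lemma \ref{oned}(b) gives
\begin{equation}\label{e4}
\E\,\D(\bar\pi,\Delta)\le Cn^{-2}.
\end{equation}

On $\mathcal E$, we add \eqref{e1}, \eqref{e2}, \eqref{e3} and \eqref{e4} by means of \eqref{Psi}. Outside $\mathcal E$, we use $\D(\pi,\Delta)\le K$. This proves \eqref{aim}. \hfill$\Box$

\subsection{Proof of Theorems \ref{margins} and \ref{iid}}
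\subsubsection{Upper bounds}
By \eqref{beta}, $\E\Delta_{p,q}^2\le C(p+q)/n^2$ and $\E\Delta_{p,q}^4\le Cn^{-2}$. Propositions \ref{global} and \ref{haar} give both upper bounds for $p,q\le\epsilon n$. If $\max(p,q)>\epsilon n$, then $pq(p+q)\ge\epsilon^2n^2$ and the upper bound of Theorem \ref{iid} is trivial.

\subsubsection{Lower bounds}
Suppose that a statistic $T$ has variance at most $v$ under each of two laws, and that its two means differ by $\delta$. The Cauchy--Schwarz inequality gives $\delta^2\le2H^2(2v+\delta^2)$. Therefore
\begin{equation}\label{test}
H^2\ge\tfrac16\min(1,\delta^2/v).
\end{equation}

We begin with Theorem \ref{margins}. On $2\times2$ matrices, set
\[
\partial=\partial_{11}+\partial_{22}-\partial_{12}-\partial_{21}\,,\qquad L=B_{11}+B_{22}-B_{12}-B_{21}\,,\qquad\omega=\prod B_{ij}^{\beta/2-1}.
\]
Fix a nonzero smooth function $\chi\ge0$ with compact support in $(0,\infty)^4$, and let $\zeta=\omega^{-1}\partial(\omega\chi L)$. Let $T$ be the sum of the values of $\zeta$ on $J=\lfloor p/2\rfloor\lfloor q/2\rfloor$ disjoint $2\times2$ blocks.

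The direction $\partial$ preserves row and column sums. So under any $\mu\in\mathcal M_{p,q}$, each term of $T$ is centered given the other blocks. Thus $T$ is centered, with variance at most $CJ$. Under $\rho_{p,q}$ its variance is at most $CJ$ by \eqref{BL}.

It remains to compute the mean under $\rho_{p,q}$. For a $2\times2$ truncation,
\[
\det(I-X^*X)=1-\frac1n\sum B_{ij}+\frac1{n^2}\Big(B_{11}B_{22}+B_{12}B_{21}-2\cos\vartheta\prod B_{ij}^{1/2}\Big),
\]
where $\vartheta$ is the argument of $X_{11}X_{22}\bar X_{12}\bar X_{21}$. We insert this in \eqref{dens} and average over the phases or signs. The density of $\rho_{2,2}$ is then $\omega f$, where, in $C^1$ norm on the support of $\chi$,
\[
\log f=\Big(\text{a function of }\sum B_{ij}\Big)+\frac\beta{2n}(B_{11}B_{22}+B_{12}B_{21})+O(n^{-2}).
\]
An integration by parts gives
\[
\E\zeta=-\E(\chi L\,\partial\log f)=-\frac\beta{2n}\E(\chi L^2)+O(n^{-2})\le-\frac cn\,,
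\]
because $\rho_{2,2}$ converges to $g^{\otimes4}$. We conclude from \eqref{test}, with $\delta\ge cJ/n$ and $v=CJ$.

For Theorem \ref{iid}, recall that $H$ can only decrease when we pass to a smaller truncation. So we may assume $p\le q\le\epsilon n$. Take $T=\sum_i(r_i-q)^2$. Its mean is $\frac2\beta pq$ under $g^{\otimes pq}$, and $\frac2\beta pq\frac{n-q}{n+2/\beta}$ under $\rho_{p,q}$. Its variance is at most $Cpq^2$ under both laws: by independence for the first, and by \eqref{BL} and \eqref{beta} for the second. So \eqref{test} gives $H^2\ge c\min(1,pq^2/n^2)$. \hfill$\Box$

\section{The Birkhoff polytope}

In this section $\beta=2$, $B$ is $n$ times a uniform point of the Birkhoff polytope, and $\tilde B_{ij}=B_{ij}-1$. We keep $P=\lfloor\epsilon n\rfloor+1$ and $n'=n-P$.

\subsection{Some moments}
For a polynomial $Q$ of bounded degree in a uniform point of a convex body, $\|Q\|_k\le C\|Q\|_1$, with a constant independent of the dimension \cite{Bourgain,CW}. In particular $\|B_{ij}\|_k\le C$. Also, if $(\Gamma_l)_{l\in I}$ is exchangeable and $I'\subset I$, then
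\begin{equation}\label{exch}
\E\Big(\sum_{I'}\Gamma_l\Big)^2\le\E\Big(\sum_I\Gamma_l\Big)^2+\sum_I\E\Gamma_l^2\,.
\end{equation}
Indeed, the first term on the right suffices when $\E\Gamma_l\Gamma_{l'}\ge0$ for $l\ne l'$, and the second suffices otherwise. It follows that any partial row or column sum of $\tilde B$ has $L^k$ norm at most $C\sqrt n$. In particular $\E\Delta_{p,q}^4\le Cn^{-2}$.

\begin{lem}\label{schatten}
$\E\Tr(\tilde B^*\tilde B)^3\le Cn^4$.
\end{lem}

\noindent{\bf Proof:} For $a\le\lfloor n/2\rfloor$, let $s_a$ and $y_a$ be the sum and the difference of rows $2a$ and $2a-1$, written as column vectors. Let $Y_a=y_ay_a^*$. The average of $\sum Y_a$ over all permutations of the rows is $\frac{2\lfloor n/2\rfloor}{n-1}\tilde B^*\tilde B$. By convexity, it suffices to bound $\E\Tr(\sum Y_a)^3$.

Condition on the $s_a$, and on the last row if $n$ is odd. The $y_a$ are then independent, and $y_a$ is uniform on $\{y:\sum_ly_l=0,\ |y_l|\le s_{al}\}$. After rescaling the coordinates, this set is a central hyperplane section $e^\perp\cap[-1,1]^n$.

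The uniform law on such a section has covariance at most $KI$. To see this, take a unit vector $e'\perp e$. Let $f_1$ and $f_2$ be the densities of the projections of the cube on the line of $e$ and on the plane of $e,e'$. They are even and log-concave, with covariance $\frac13I$. For an even log-concave density on the line, the variance is comparable to the inverse square of the value at $0$ \cite{Hensley}. So $f_1(0)\le K$. Also $f_2(0)=\max f_2\ge1/K$, by Chebyshev's inequality. The marginal of the section along $e'$ has density $f_2(0)/f_1(0)\ge1/K$ at $0$, and so its variance is at most $K$.

Thus the conditional mean $\bar Y_a$ of $Y_a$ is at most $K\,{\rm diag}(s_{al}^2)$. Moreover $Y_a^2\le|s_a|^2Y_a$. Let $\bar Y=\sum\bar Y_a$. We expand the cube and use $\Tr\bar Y_a^2\bar Y_b\ge0$. This bounds the conditional mean of $\Tr(\sum Y_a)^3$ by
\[
\Tr\bar Y^3+3\sum_a|s_a|^2\Tr(\bar Y_a\bar Y)+\sum_a|s_a|^6.
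\]
Each of these three terms is at most $K$ times a sum of $n^4$ monomials of degree six in the $s_{al}$. H\"older's inequality ends the proof. \hfill$\Box$

\medskip
Below, the indices $k,l$ run over $P+1,\dots,n$ unless stated otherwise. Define
\[
T_0=\sum\tilde B_{kl}\,,\quad T_1=\sum\tilde B_{k1}\tilde B_{kl}\,,\quad T_2=\sum\tilde B_{1l}\tilde B_{kl}\,,\quad T_3=\sum\tilde B_{k1}\tilde B_{1l}\tilde B_{kl}\,.
\]

\begin{lem}\label{T}
Every fixed moment of $T_0/n,\dots,T_3/n$ is bounded.
\end{lem}

\noindent{\bf Proof:} It is enough to bound second moments. For $T_0$, apply \eqref{exch} in $l$ and then in $k$.

For $T_1$, let $\Gamma_l=\sum_k\tilde B_{k1}\tilde B_{kl}$ for $1\le l\le n$. These variables sum to zero, and $\Gamma_2,\dots,\Gamma_n$ are exchangeable. By \eqref{exch}, the symmetry of the columns and Lemma \ref{schatten},
\[
\E T_1^2\le\sum_{l=1}^n\E\Gamma_l^2\le\frac1n\E\Tr(\tilde B^*\tilde B)^2\le Cn^2.
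\]
The case of $T_2$ is the same.

Finally, cut $\tilde B$ into four blocks after the first $P$ rows and columns. Then $T_3$ is an entry of the $P\times P$ matrix $\tilde B^{(12)}(\tilde B^{(22)})^*\tilde B^{(21)}$, whose entries are identically distributed. H\"older's inequality for Schatten norms gives $\E T_3^2\le P^{-2}\,\E\Tr(\tilde B^*\tilde B)^3\le Cn^2$. \hfill$\Box$

\subsection{The conditional law of one entry}

\begin{prop}\label{birk}
The matrix $B$ satisfies \eqref{local}.
\end{prop}

\noindent{\bf Proof:} Write $\pi=\pi_{P,P}$, $\Delta=\Delta_{P,P}$ and $\mathcal F=\mathcal F_{P,P}$. We construct a vector field on the polytope which moves $B_{11}$ and no other entry of the truncation. Let
\[
\partial^{kl}=\partial_{11}+\partial_{kl}-\partial_{1l}-\partial_{k1}\,,\qquad b_{kl}=B_{k1}B_{1l}B_{kl}\,,\qquad\Sigma=\sum b_{kl}\,.
\]
The directions $\partial^{kl}$ preserve all row and column sums. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Put $\omega=\chi(\Sigma/n'^2)$ and $\varphi(\Sigma)=\omega^2/\Sigma$, and define
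\[
\Xi=\varphi(\Sigma)\sum b_{kl}\,\partial^{kl}.
\]
This field is tangent to every facet except $\{B_{11}=0\}$, and its component along $B_{11}$ is $\omega^2$. Let $\phi$ be a smooth function of the truncation, with compact support in $(0,\infty)^{P\times P}$. The divergence theorem gives
\[
\E(\omega^2\partial_{11}\phi)=-\E(\phi\dv\Xi).
\]
Hence, almost surely, $\tilde\pi(y)=\pi(y)\,\E(\omega^2|\mathcal F,B_{11}=y)$ has a locally absolutely continuous version, with derivative $\pi(y)\,\E(\dv\Xi|\mathcal F,B_{11}=y)$. We apply Lemma \ref{oned}(b), with $g(y)=e^{-y}$. By the conditional Cauchy--Schwarz inequality,
\begin{equation}\label{fisher}
\E\,\D(\pi,\Delta)\le K\,\E\Big[1-\omega^2+\Delta^4+B_{11}\frac{(\dv\Xi+(1+\Delta)\omega^2)^2}{\omega^2}\Big],
\end{equation}
where the fraction is $0$ when $\omega=0$.

Define $x,x'$ as in \eqref{xx}. Their $L^j$ norms are at most $Cn^{-1/2}$ for every fixed $j$. We have $\sum_kB_{k1}=n'(1-x)$ and $\sum_lB_{1l}=n'(1-x')$. Therefore
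\begin{align*}
\Sigma&=n'^2(1-x)(1-x')+T_0+T_1+T_2+T_3\,,\\
Y:=\sum\partial^{kl}b_{kl}&=n'^2\big[(1-x)(1-x')-2+x+x'\big]-2T_0-T_1-T_2\,.
\end{align*}
The first line and Lemma \ref{T} give $\E(1-\omega^2)\le\mathbb P(\Sigma<n'^2/2)\le Cn^{-2}$. Next, we have the identity
\[
(1-x)(1-x')(2+x+x')-2+x+x'=xx'(2+x+x')-(x+x')^2.
\]
Together with \eqref{xx} and Lemma \ref{T}, it shows that $\|Y+(1+\Delta)\Sigma\|_4\le Cn$.

Each $\partial^{kl}\Sigma$ is a sum of at most $2n$ quadratic monomials in the entries. So $Y'=\sum b_{kl}\,\partial^{kl}\Sigma$ satisfies $\|Y'\|_4\le Cn^3$. Finally,
\[
\dv\Xi+(1+\Delta)\omega^2=\varphi(\Sigma)\big(Y+(1+\Delta)\Sigma\big)+\varphi'(\Sigma)\,Y',
\]
with $|\varphi(\Sigma)|\le K\omega/n^2$ and $|\varphi'(\Sigma)|\le K\omega/n^4$. The fraction in \eqref{fisher} is thus the square of a variable whose $L^4$ norm is at most $C/n$. So \eqref{fisher} is at most $Cn^{-2}$. \hfill$\Box$

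\subsection{Proof of Theorem \ref{main}}
Propositions \ref{global} and \ref{birk} give $H(\lambda_{p,q},\nu_{p,q})\le C\sqrt{pq}/n$. The upper bound follows from Theorem \ref{margins} and the triangle inequality.

The density of $\lambda_{p,q}$ at a block is proportional to the volume of the set of its completions. This volume depends only on the row and column sums of the block. So $\lambda_{p,q}\in\mathcal M_{p,q}$, and the lower bound is contained in Theorem \ref{margins}. The last assertion follows because $H(\rho_{p,p},\lambda_{p,p})$ is nondecreasing in $p$. \hfill$\Box$

\section{Complementary remarks}

1) The restriction to $[0,s]\times[0,t]$ of the process of Donati-Martin and Rouault is a function of a truncation of $(|U_{ij}|^2)$. For $s,t\le\epsilon$, Theorem \ref{main} compares its whole path with that of the analogous process for the Birkhoff polytope. The total variation distance between the two is at most $C\sqrt{st}$, uniformly in large $n$.

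2) Condition a unitary truncation on its row and column sums. Under $\nu_{p,q}$, the conditional law is uniform on the corresponding transportation polytope. The expected total variation distance between conditional laws is at most twice the distance between the joint laws. So by Theorem \ref{margins}, the conditional law under $\rho_{p,q}$ is uniform up to an expected error $C\sqrt{pq}/n$. In the orthogonal case the same holds, with the uniform law replaced by the density proportional to $\prod B_{ij}^{-1/2}$.

3) The constant $\epsilon$ is small, and we have not tried to optimize it. Our upper bounds in Theorems \ref{main} and \ref{margins} do not cover truncations with one side larger than $\epsilon n$. In particular, we do not prove that $q=o(n)$ complete columns are close in total variation in the two models. In that case a row is determined, up to a common phase, by the other rows, and the averaging of Section \ref{cross} is not available.

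4) The whole matrix is also left open. In the orthogonal case its law is singular on the Birkhoff polytope for $n\ge3$, for reasons of dimension. In the unitary case the group modulo diagonal phases has the same dimension $(n-1)^2$ as the polytope. The bound $C\sqrt{pq}/n$ stays finite at $p=q=n$, which suggests that $\rho_{n,n}$ and $\lambda_{n,n}$ might be mutually contiguous. This would imply that a uniform doubly stochastic matrix is of the form $(|U_{ij}|^2)$ with probability tending to one.

\begin{thebibliography}{99}
\bibitem{AGZ} G.~Anderson, A.~Guionnet and O.~Zeitouni. \emph{An introduction to random matrices}. Cambridge University Press, 2010.
\bibitem{ALZ} F.~Ascolani, H.~Lavenant and G.~Zanella. Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.
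\bibitem{BC} F.~Barthe and D.~Cordero-Erausquin. Invariances in variance estimates. \emph{Proc. London Math. Soc.} 106 (2013), 33--64.
\bibitem{BG} F.~Benaych-Georges. A universality result for the global fluctuations of the eigenvectors of Wigner matrices. \emph{Random Matrices Theory Appl.} 1 (2012). arXiv:1104.1219.
\bibitem{Bourgain} J.~Bourgain. On the distribution of polynomials on high dimensional convex sets. \emph{Lecture Notes in Math.} 1469 (1991), 127--137.
\bibitem{BL} H.~Brascamp and E.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{BBN} M.~Brennan, G.~Bresler and D.~Nagaraj. Phase transitions for detecting latent geometry in random graphs. \emph{Probab. Theory Related Fields} 178 (2020), 1215--1289.
\bibitem{CW} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Math. Res. Lett.} 8 (2001), 233--248.
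\bibitem{Chapuy} G.~Chapuy. Random permutations and their discrepancy process. \emph{Discrete Math. Theor. Comput. Sci. Proc.} AH (2007).
\bibitem{CDS} S.~Chatterjee, P.~Diaconis and A.~Sly. Properties of uniform doubly stochastic matrices. arXiv:1010.6136.
\bibitem{Collins} B.~Collins. Product of random projections, Jacobi ensembles and universality problems arising from free probability. \emph{Probab. Theory Related Fields} 133 (2005), 315--344.
\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214 (2004), 410--427.
\bibitem{DEL} P.~Diaconis, M.~Eaton and S.~Lauritzen. Finite de Finetti theorems in linear models and multivariate analysis. \emph{Scand. J. Statist.} 19 (1992), 289--315.
\bibitem{DF} P.~Diaconis and D.~Freedman. A dozen de Finetti-style results in search of a theory. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987), 397--423.
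\bibitem{DMR} C.~Donati-Martin and A.~Rouault. Truncations of Haar distributed matrices, traces and bivariate Brownian bridges. \emph{Random Matrices Theory Appl.} 1 (2012). arXiv:1007.1366.
\bibitem{DMM} R.~Dudeja, J.~Ma and A.~Maleki. Information theoretic limits for phase retrieval with subsampled Haar sensing matrices. \emph{IEEE Trans. Inform. Theory} 66 (2020), 8002--8045.
\bibitem{Hensley} D.~Hensley. Slicing convex bodies---bounds for slice area in terms of the body's covariance. \emph{Proc. Amer. Math. Soc.} 79 (1980), 619--625.
\bibitem{Jiang} T.~Jiang. How many entries of a typical orthogonal matrix can be approximated by independent normals? \emph{Ann. Probab.} 34 (2006), 1497--1529.
\bibitem{Jiang2} T.~Jiang. The entries of Haar-invariant matrices from the classical compact groups. \emph{J. Theoret. Probab.} 23 (2010), 1227--1243.
\bibitem{JM} T.~Jiang and Y.~Ma. Distances between random orthogonal matrices and independent normals. \emph{Trans. Amer. Math. Soc.} 372 (2019), 1509--1553.
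\bibitem{LM} H.~Lyu and S.~Mukherjee. Large random matrices with given margins. arXiv:2407.14942.
\bibitem{MM} M.~Mondelli and A.~Montanari. Fundamental limits of weak recovery with applications to phase retrieval. \emph{Found. Comput. Math.} 19 (2019), 703--773.
\bibitem{Nguyen} H.~Nguyen. Random doubly stochastic matrices: the circular law. \emph{Ann. Probab.} 42 (2014), 1161--1196.
\bibitem{Rudin} W.~Rudin. \emph{Function theory in the unit ball of $\mathbb C^n$}. Springer, 1980.
\bibitem{Stewart} K.~Stewart. Total variation approximation of random orthogonal matrices by Gaussian matrices. \emph{J. Theoret. Probab.} 33 (2020), 1111--1143.
\bibitem{Tal} M.~Talagrand. \emph{Spin glasses: a challenge for mathematicians}. Springer, 2003.
\bibitem{ZKSS} K.~\.Zyczkowski, M.~Ku\'s, W.~S{\l}omczy\'nski and H.-J.~Sommers. Random unistochastic matrices. \emph{J. Phys. A} 36 (2003), 3425--3450.
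\end{thebibliography}

\end{document}
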